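# The sharp boundary dissipativity condition for entropy solutions in BV

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coron, Ervedoza, Ghoshal, Glass and Perrollaz proved that genuinely nonlinear $2\times2$ systems with positive speeds have exponentially decaying BV solutions when the feedback matrix $K$ satisfies $\rho(|K|)<1$. We prove that this condition is also necessary, for every such flux and every $K$, and we find the optimal decay rate. We extend sufficiency to $n\times n$ systems with speeds of both signs and nonlinear feedback, and add uniqueness and exponential $L^1$ contraction. For genuinely nonlinear $n\times n$ systems, necessity holds for every flux and almost every $K$. The necessity results also hold for the $C^1$ norm.

## 1. Results

### 1.1 Setting

Consider
$$u_t+f(u)_x=0\quad(0<x<L),\qquad u^{\rm in}(t)=G(u^{\rm out}(t)).\tag{1}$$
The maps $f,G$ are smooth near $0\in\mathbb R^n$, with $G(0)=0$ and $K=G'(0)$. We assume $Df(0)=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ with distinct nonzero $\lambda_i$. Each characteristic field is genuinely nonlinear or linearly degenerate.

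If $\lambda_i>0$, then $u_i^{\rm in}=u_i(t,0+)$ and $u_i^{\rm out}=u_i(t,L-)$. If $\lambda_i<0$, the two ends are exchanged. We use the $\ell^1$ norm on $\mathbb R^n$ and set $|u|_{BV}=\operatorname{TV}(u)+\|u\|_{L^1}$.

A *solution* is a distributional solution in $L^\infty_tBV_x\cap\operatorname{Lip}_tL^1_x$ such that, for a.e. $t$, the boundary condition holds and every jump of $u(t,\cdot)$ is a Lax shock or a contact discontinuity. Small solutions satisfy all convex entropy inequalities. The converse holds when there is a uniformly convex entropy, which is always the case near $0$ if $n=2$ [La]. So for $n=2$ the small solutions are exactly the small entropy solutions of [CEGGP].

We call (1) *BV-stable with rate $\nu>0$* if there is $C$ such that every $u_0$ with $|u_0|_{BV}$ small has a global solution with $|u(t)|_{BV}\le Ce^{-\nu t}|u_0|_{BV}$. *$C^1$-stability* is defined in the same way, using classical solutions and compatible data.

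Let $|K|=(|K_{ij}|)$, let $\rho$ denote the spectral radius, and put
$$\tau_i=\frac L{|\lambda_i|},\qquad E_\nu=\operatorname{diag}(e^{\nu\tau_i}),\qquad \nu_*=\sup\{\nu\in\mathbb R:\rho(|K|E_\nu)<1\}.$$
Thus $\nu_*>0$ if and only if $\rho(|K|)<1$. This is the condition $\rho_1(K)=\rho_\infty(K)<1$ of [CEGGP].

### 1.2 Best previous results

* For coupled systems in BV, the best result I know is [CEGGP]. It assumes $n=2$, genuine nonlinearity, positive speeds and linear $G$. It shows that $\rho(|K|)<1$ implies BV-stability with some rate, and leaves uniqueness open.
* For diagonal fluxes, that is, scalar laws coupled only at the boundary, Dus [D] proved semi-global BV stability. Bastin, Coron and Hayat [BCH] proved well-posedness and global stability in $L^1$ and $L^\infty$.
* The condition $\rho(|K|)<1$ implies $C^1$-stability (Qin, Zhao, Li; see [Li]). The weaker condition $\inf_\Delta\|\Delta K\Delta^{-1}\|_2<1$, over positive diagonal $\Delta$, implies $H^2$-stability [CBA].
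* In the converse direction, Coron and Nguyen [CN] constructed particular diagonal systems and particular matrices, with $\rho(|K|)$ arbitrarily close to $1$, that are $H^2$-stable but not $C^1$-stable.

### 1.3 New results

**Theorem 1.**

(a) For any $G$ there is $\delta_0>0$ such that two solutions of (1) with the same initial value and with BV norms at most $\delta_0$ coincide.

(b) Let $0<\nu<\nu_*$. There are $\varepsilon_0,C>0$ such that data with $|u_0|_{BV},|v_0|_{BV}\le\varepsilon_0$ have global solutions, and
$$|u(t)|_{BV}\le Ce^{-\nu t}|u_0|_{BV},\qquad \|u(t)-v(t)\|_{L^1}\le Ce^{-\nu t}\|u_0-v_0\|_{L^1}.$$

**Theorem 2.** Let all fields be genuinely nonlinear, so that $\gamma_i:=\partial_{u_i}\big(L/|\lambda_i(u)|\big)\big|_{u=0}\ne0$. Assume one of the following:

* (i) $n=2$ and $\tau_1\ne\tau_2$;
* (ii) the $\tau_i$ are linearly independent over $\mathbb Q$, and at most one $K_{ii}$ vanishes;
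* (iii) the $n^2$ numbers $\gamma_iK_{ij}/\gamma_j$ are algebraically independent over $\mathbb Q$.

If (1) is BV-stable or $C^1$-stable with rate $\nu>0$, then $\nu\le\nu_*$. In particular $\rho(|K|)<1$.

For each flux, (iii) holds for almost every $K$. For $2\times2$ systems with positive speeds, (i) is automatic. This gives:

**Corollary.** For every flux considered in [CEGGP] and every $K$, exponential stability in BV holds **if and only if** $\rho(|K|)<1$. In that case the small solution is unique, and the supremum of the decay rates is $\nu_*$.

For example, take $K=a\begin{pmatrix}1&1\\-1&1\end{pmatrix}$ with $\frac12\le a<\frac1{\sqrt2}$. The linearized system is BV-stable and the nonlinear system is $H^2$-stable. Yet no flux in this class gives a BV-stable or $C^1$-stable system.

Section 7 shows that Theorem 2 fails if (i)–(iii) are dropped. Nothing is claimed about the endpoint rate $\nu=\nu_*$.

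## 2. A half-line problem

We will fold (1) into an $N\times N$ problem
$$U_t+F(U)_y=0\quad(y>0),\qquad U_+(t,0)=B(U_-(t,0)),\qquad B(0)=0.\tag{2}$$
Here $DF(0)=\operatorname{diag}(\Lambda_1<\dots<\Lambda_N)$ has nonzero entries of both signs, and $U_\pm$ collects the components with $\pm\Lambda_k>0$. The fields are genuinely nonlinear or linearly degenerate.

Parametrize the $k$-th Hugoniot curve from $U$ by the increment $\sigma$ of the $k$-th coordinate, and let $\Lambda_k(U,\sigma)$ be the shock speed. After changing signs of coordinates, $\partial_\sigma\Lambda_k>0$ for genuinely nonlinear fields. For linearly degenerate fields, $\partial_\sigma\Lambda_k\equiv0$.

### 2.1 Quoted facts

**Front tracking** ([CG, Theorem 2.2 and §4]; see also [A] and [B, Ch. 7]). Problem (2) generates a semigroup $S_t$ of solutions, defined for all $U_0\in L^1$ with small total variation. Each trajectory is an $L^1_{\rm loc}$ limit of piecewise constant *$\varepsilon$-approximations*. These satisfy the boundary condition and have finitely many fronts and interactions in bounded time. Their sup norm and total variation are at most $\delta=C(\operatorname{TV}(U_0)+\varepsilon)$, which we call their *size*. They have two further properties.

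**(F1)** Front speeds are uniformly bounded. Non-physical fronts have total strength at most $\varepsilon$. A physical $k$-front from $U^-$ to $U^+$, with speed $s$ and strength $\sigma=U_k^+-U_k^-$, satisfies $|U^+-U^-|\le C|\sigma|$ and
$$|F(U^+)-F(U^-)-s(U^+-U^-)|\le C\varepsilon|\sigma|,\qquad |s-\Lambda_k(U^\mp,\pm\sigma)|\le C\varepsilon .$$
If the field is genuinely nonlinear, then $\sigma\le C\varepsilon$.

**(F2)** The Glimm functional $\Upsilon(t)\in[0,\delta]$ is a nonincreasing step function. At each interaction, in the interior or with the boundary, the total strength of each physical family increases by at most $C|\Delta\Upsilon|$.

Glimm's quadratic estimates, and hence (F2), do not depend on the parametrization of strengths.

**Blow-ups** ([B, Theorem 2.6]). If $U\in L^\infty_tBV_y\cap\operatorname{Lip}_tL^1_y$, then for a.e. $t$ and every $y_0$ there is a step function $U^\sharp$, with states $U(t,y_0\pm)$ and travelling at constant speed, such that for every $M$
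$$\int_{|y|<Mh}|U(t+h,y_0+y)-U^\sharp(h,y)|\,dy=o(h)\qquad(h\downarrow0).\tag{3}$$

Fix $M$ larger than the moduli of all characteristic and front speeds. A *trapezoid* is a region $\{y\in I(t)\}$ of one of two kinds, with $0\le a<b\le L$:

* *interior*, where $I(t)=(a+Mt,b-Mt)$;
* *boundary*, where $I(t)=(0,b-Mt)$.

The boundary condition is required only in boundary trapezoids.

### 2.2 A weighted estimate with constant close to one

We use the Bressan–Liu–Yang functional [BLY], with exponential weights as in [CBA, CEGGP]. The use of the Rankine–Hugoniot relation below is in the spirit of [HL].

**Lemma 3.** Let $P_k(y)>0$ satisfy $\Lambda_kP_k'=-\nu P_k$ and
$$\sum_{\Lambda_k>0}P_k(0)\Lambda_k|\partial_lB_k(0)|<P_l(0)|\Lambda_l|\qquad\text{whenever }\Lambda_l<0.\tag{4}$$
Let $U,V$ be $\varepsilon$-approximations of small size $\delta$ in a trapezoid. Put $\mathcal N(t)=\sum_k\int_{I(t)}P_k|U_k-V_k|\,dy$. Then
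$$\mathcal N(t)\le(1+C\delta)e^{-\nu t}\mathcal N(0)+C\varepsilon .$$

*Proof.* Join $U(t,y)=\omega_0$ to $V(t,y)=\omega_N$ by successive Hugoniot curves of families $1,\dots,N$, with parameters $q_i$ and speeds $\mu_i$. Write $\omega_i-\omega_{i-1}=q_ir_i$. The quantities $q_i,\mu_i,r_i$ are smooth functions of $(U,V)$. Also $\mu_i=\Lambda_i+O(\delta)$, and $r_i$ is within $O(\delta)$ of the $i$-th basis vector.

Let $A_i(t,y)$ be the total strength of the following physical fronts in $I(t)$:

* fronts of $U$ and $V$ of families $k>i$ to the left of $y$, and of families $k<i$ to the right;
* if $q_i\ge0$, the $i$-fronts of $V$ to the left and of $U$ to the right;
* if $q_i<0$, the $i$-fronts of $U$ to the left and of $V$ to the right.

Set
$$W_i=1+\kappa\big(A_i+C_0(\Upsilon_U+\Upsilon_V)\big),\qquad \Phi=\sum_i\int_{I(t)}P_iW_i|q_i|\,dy .$$
By (F2) we can fix $C_0$ so that $W_i$ does not increase at interactions. It does not increase when a front leaves the trapezoid either. We will choose $\kappa$ large, and then $\delta$ so small that $\kappa\delta\le1$ and $W_i\le2$. Then $\Phi=(1+O(\delta))\mathcal N$.

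Between these events, differentiation and integration by parts give
$$\Phi'=\sum_{\rm fronts}\sum_iP_i\mathcal E_i+\sum_i\int P_i'\mu_iW_i|q_i|\,dy+\text{end terms},\tag{5}$$
where, at a front with speed $s$,
$$\mathcal E_i=W_i^+|q_i^+|(\mu_i^+-s)-W_i^-|q_i^-|(\mu_i^--s).$$
Coinciding fronts of $U$ and $V$ are treated as successive jumps.

The slanted ends contribute nonpositive terms. The end $y=0$ contributes
$$\sum_iP_iW_i|q_i|\mu_i=\sum_iP_i\Lambda_i|V_i-U_i|+O(\delta)|V-U|,$$
which is nonpositive by (4) and the boundary condition. Non-physical fronts contribute $O(\varepsilon)$ in total.

Now consider a physical $k$-front of strength $\sigma$. Put $a_i^\pm=q_i^\pm(\mu_i^\pm-s)$ and $X=|a^-|+\varepsilon$. We claim that, with $C$ independent of $\kappa$,
$$\mathcal E_i\le-\kappa|\sigma||a_i^-|+C|\sigma|X\qquad\text{for all }i.\tag{6}$$

The Rankine–Hugoniot relations give
$$\sum_ia_i^\pm r_i^\pm=F(V^\pm)-F(U^\pm)-s(V^\pm-U^\pm).$$
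The two right-hand sides differ by $O(\varepsilon|\sigma|)$, and $r_i^+-r_i^-=O(|\sigma|)$. Moreover $|\mu_j^\pm-s|$ is bounded below for $j\ne k$. Hence
$$|a^+-a^-|\le C|\sigma|X,\qquad \sum_{j\ne k}|q_j^\pm|\le CX.\tag{7}$$
For $i\ne k$, the number $\mu_i^\pm-s$ has the sign of $i-k$, and $W_i^+-W_i^-=-\kappa|\sigma|\operatorname{sgn}(i-k)$. So (7) gives (6).

For $i=k$, put $z^\pm=q_k^\pm$ if the front belongs to $V$, and $z^\pm=-q_k^\pm$ if it belongs to $U$. Let $Z^\pm$ be the two states of the front. Differentiating $q_k$ gives $z^+-z^-=\sigma(1+O(\delta))$. By (7), we also have
$$z^+-z^-=\sigma+O(X),\qquad \mu_k^\pm=\Lambda_k(Z^\pm,-z^\pm)+O(X).$$
Using (F1) and the mean value theorem,
$$\mu_k^\pm-s=-\beta^\pm z^\mp+O(X),\qquad 0\le\beta^\pm\le C,\tag{8}$$
with $\beta^\pm=0$ for a linearly degenerate field.

*Case $z^+z^->0$.* Here $W_k^+-W_k^-=\kappa|\sigma|\operatorname{sgn}z^-$. So (7) gives
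$$\mathcal E_k\le\kappa|\sigma|\,z^-(\mu_k^--s)+C|\sigma|X.$$
The number $z^-(\mu_k^--s)$ has modulus $|a_k^-|$, and by (8) it is at most $C\delta X$. It is therefore at most $-|a_k^-|+2C\delta X$. This gives (6).

*Case $z^+z^-\le0$.* Here $|z^\pm|\le C|\sigma|$, and (8) gives
$$\mathcal E_k=-W_k^+\beta^+|z^+|z^-+W_k^-\beta^-|z^-|z^++O(|\sigma|X),\qquad |a_k^-|=\beta^-|z^-z^+|+O(|\sigma|X).$$
If $\sigma<0$, then $z^-\ge0\ge z^+$. If $\sigma>0$, then $\beta^\pm|z^-z^+|\le C\varepsilon|\sigma|$ by (F1). Either way $\mathcal E_k\le-|a_k^-|+C|\sigma|X$. Since $\kappa|\sigma|\le1$, this gives (6).

For $\kappa$ large, (6) yields $\sum_iP_i\mathcal E_i\le C\varepsilon|\sigma|$. Then (5) gives $\Phi'\le(-\nu+C\delta)\Phi+C\varepsilon$. Since $t\le L/M$, the lemma follows. ∎

Letting $\varepsilon\to0$ gives the same estimate for trajectories of $S$. For **any** $B$, the lemma applies with $\nu=0$ and suitable constant weights.

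### 2.3 Uniqueness

The next proof adapts the Lebesgue point argument of Bressan and De Lellis [BD] to a boundary.

**Lemma 4.** A solution in a trapezoid, with sufficiently small sup norm and total variation, is determined by its initial values.

*Proof.* Let $\tilde U(t)$ be the extension of $U(t)|_{I(t)}$ by zero. We show that, for a.e. $t$,
$$\|U(t+h)-S_h\tilde U(t)\|_{L^1(I(t+h))}=o(h).\tag{9}$$
This suffices. Indeed, by Lemma 3 the map $t\mapsto S_{t_1-t}\tilde U(t)\in L^1(I(t_1))$ is Lipschitz, and by (9) its right derivative vanishes a.e. Hence $U(t_1)=S_{t_1}\tilde U(0)$ on $I(t_1)$.

Take a Lebesgue point $t$ of $\Theta(t)=\operatorname{TV}(U(t);I(t))$ at which (3), the admissibility of jumps and the boundary condition all hold. Interior blow-ups are then constants or admissible waves. In a boundary trapezoid, the blow-up at $y=0$ is the constant $U(t,0+)$ for a.e. such $t$. To see this, apply (3) after extending $U$ to $y<0$ by a constant far from its range; this forces the step to have speed zero.

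Write $V(h)=S_h\tilde U(t)$. Given $\eta>0$, partition $I(t)$ by points $y_0<\dots<y_m$ so that
$$\Theta_l:=\operatorname{TV}(U(t);(y_{l-1},y_l))<\eta\qquad\text{for all }l.$$

Let $y_l$ be an interior partition point, or the boundary point $0$. Lemma 3 compares $V$ with the blow-up at $y_l$ and shows that $V$ also satisfies (3). So the region $|y-y_l|<Mh$ contributes $o(h)$ to (9).

It remains to treat the intervals $I_l(h)=(y_{l-1}+Mh,y_l-Mh)$. As $s\downarrow0$, the variation of $U(t+s)$ on $I_l(s)$ has lower limit at least $\Theta_l$. By (3), its variation on $|y-y_l|<Ms$ has lower limit at least the jump at an interior point $y_l$. These lower bounds add up to $\Theta(t)$. Consequently
$$\operatorname{TV}(U(t+s);I_l(s))\le\Theta_l+|\Theta(t+s)-\Theta(t)|+o(1).$$
Applying Lemma 3 to $V$ and its translates gives $\operatorname{TV}(V(s);I_l(s))\le C\Theta_l$.

Put $U^*=U(t,y_{l-1}+)$ and $A^*=DF(U^*)$. Let $Z(s)$ be either $U(t+s)$ or $V(s)$. By continuity in $L^1$,
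$$\sup_{I_l(s)}|Z-U^*|\le\operatorname{TV}(Z;I_l(s))+\Theta_l+o(1).$$
Now $Z_s+A^*Z_y=-(F(Z)-A^*Z)_y$. By Duhamel's formula, $Z(h)$ differs in $L^1(I_l(h))$ from the solution of the homogeneous linear system with data $U(t)$ by at most
$$C\int_0^h\sup_{I_l(s)}|Z-U^*|\ \operatorname{TV}(Z;I_l(s))\,ds\le Ch\Theta_l^2+o(h).$$
Summing over $l$ bounds the left side of (9) by $C\eta h+o(h)$. Since $\eta$ is arbitrary, (9) follows. ∎

## 3. Proof of Theorem 1

**Folding.** Choose $c\in(3/4,1)$ with $\lambda_i\ne-\lambda_j/c$ for all $i,j$. Put
$$\mathcal Fu(y)=(u(y),u(L-cy))\quad(0<y<L),$$
extended by zero for $y>L$. This turns (1) into a problem of the form (2), with $N=2n$, $F(U^1,U^2)=(f(U^1),-f(U^2)/c)$, and $B=G$ up to ordering.

The two blocks have different speeds, so by (3) they have no common jump for a.e. $t$. Thus a pair is admissible if and only if each block is. Applied to $(u,0)$, Lemma 4 also gives uniqueness for $u_t+f(u)_x=0$ in interior trapezoids.

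Let $T_0=L/(8M)$. For $t\le T_0$, the restriction of $\mathcal Fu(t)$ to $(0,L-Mt)$ determines $u(t)$. Iterating Lemma 4 proves (a).

**Local existence.** Let $U=S_t\mathcal Fu_0$. By interior uniqueness, $U^1(t,x)$ and $U^2(t,(L-x)/c)$ agree for $3L/8<x<7L/8$ and $t\le T_0$. Gluing them gives a solution of (1) on $[0,T_0]$, for any $G$, with
$$|u(t)|_{BV}\le C_1|u_0|_{BV},\qquad\|u(t)-u_0\|_{L^1}\le C_1t\,|u_0|_{BV}.\tag{10}$$

**Local contraction.** Fix $\nu'\in(\nu,\nu_*)$. Since $\rho(|K|E_{\nu'})<1$, there is a positive vector $\pi$ with $\sum_i\pi_i|K_{ij}|<\pi_je^{-\nu'\tau_j}$ for all $j$. Let $x_i\in\{0,L\}$ be the inflow end of family $i$, and define
$$p_i(x)=\frac{\pi_i}{|\lambda_i|}e^{-\nu'(x-x_i)/\lambda_i},\qquad\|w\|_*=\sum_i\int_0^Lp_i|w_i|\,dx .$$
The weights $p_i(y)$ on the first block and $c\,p_i(L-cy)$ on the second satisfy the hypotheses of Lemma 3 with rate $\nu'$. We claim that data with BV norms at most $\delta$ satisfy
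$$\|u(t)-v(t)\|_*\le(1+C\delta)e^{-\nu't}\|u_0-v_0\|_*\qquad(t\le T_0).\tag{11}$$

Suppose first that $u_0=v_0$ on $(L/2,L)$. Compare $U$ with the trajectory $V$ starting from $(v_0(y),u_0(L-cy))\mathbf 1_{y<L}$. Their initial weighted distance is $\|u_0-v_0\|_*$. By Lemma 4, $V=\mathcal Fv$ for $y<L/2-Mt$, and $V^1=v$ on $(Mt,L-Mt)$. So the first block represents $v$ for $x<7L/8$, and the second represents it for $x>7L/8$. Lemma 3 gives (11).

If $u_0=v_0$ on $(0,L/2)$, start $V$ from $(u_0(y),v_0(L-cy))\mathbf 1_{y<L}$ and split at $x=3L/8$ instead. In general, change the data on one half at a time. The two initial distances add up exactly, so (11) follows.

**Continuation.** Fix a small $\delta_1$ with $(1+C\delta_1)e^{-\nu'T_0}\le e^{-\nu T_0}$. By (a) and (11), solutions on $[0,T]$ whose BV norms stay at most $\delta_1$ satisfy
$$\|u(t)-v(t)\|_{L^1}\le C_2e^{-\nu t}\|u_0-v_0\|_{L^1},\tag{12}$$
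with $C_2$ independent of $T$.

Apply (12) with $v=u(\cdot+h)$. Since $u(t+h)-u(t)=-\partial_x\int_t^{t+h}f(u)\,ds$, lower semicontinuity and (10) give
$$\operatorname{TV}f(u(t))\le\liminf_{h\downarrow0}h^{-1}\|u(t+h)-u(t)\|_{L^1}\le C_1C_2e^{-\nu t}|u_0|_{BV}.$$
The map $f$ is a local diffeomorphism. Using also (12) with $v=0$, we obtain $|u(t)|_{BV}\le C_3e^{-\nu t}|u_0|_{BV}$ for $t<T$, and for $t=T$ by semicontinuity.

If $C_1\max(1,C_3)|u_0|_{BV}\le\delta_1$, then (10) extends the solution by a further time $T_0$ without leaving the ball of radius $\delta_1$. Induction proves (b). ∎

## 4. Reduction of Theorem 2 to short pulses

In the linearized system, signals that follow different reflection paths can arrive together and cancel. The idea of separating their arrival times by means of the nonlinearity comes from the example in [CN]. To carry it out for an arbitrary flux, we first reduce to a model independent of the flux, as in weakly nonlinear geometric optics.

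From now on, assume the hypotheses of Theorem 2, including stability with rate $\nu>0$. Replacing $u_i$ by $\gamma_iu_i$, we may assume $\gamma_i=1$. This replaces $K_{ij}$ by $\gamma_iK_{ij}/\gamma_j$ and leaves $\nu_*$ unchanged.

**Edges and paths.** Let $\Gamma=\sum_i\tau_i\mathbb Z$, and fix $t_*\in(-\min_i\tau_i,0)\setminus\Gamma$. An *edge* is a pair $e=(i,t)$ with $t\in t_*+\Gamma$ and $t>-\tau_i$. It represents a pulse of family $i$ entering at time $t$ and leaving at time $t+\tau_i$. It is *initial* if $t<0$, and it *crosses* $T$ if $t<T<t+\tau_i$. We always take $T>0$ outside $t_*+\Gamma$.

A *path* is a sequence $w=(e_0,\dots,e_r)$ of edges $e_l=(i_l,t_l)$, with $e_0$ initial and $t_{l+1}=t_l+\tau_{i_l}$. Its weight is $K(w)=\prod_{l<r}K_{i_{l+1}i_l}$.

**Profiles.** Assign functions $Y_e\in C_c^\infty(-3,3)$ to the initial edges, all but finitely many of them zero. For $t>0$ define
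$$Y_{i,t}=\sum_jK_{ij}\,Y_{j,t-\tau_j}\circ\varphi_{j,t-\tau_j}^{-1},\qquad\varphi_e=\mathrm{id}+Y_e.\tag{13}$$
Suppose the initial profiles satisfy $\|Y_e'\|_\infty\le\eta$, with $\eta$ small depending on $T$. Then (13) is well defined for $t\le T+1$. Only finitely many of these profiles are nonzero, they are supported in $(-3,3)$, and $\|Y_e'\|_\infty\le C_T\eta\le\frac12$.

Put $\varphi_w=\varphi_{e_{r-1}}\circ\dots\circ\varphi_{e_0}$. Since $(Y\circ\varphi^{-1})'=\frac{Y'}{1+Y'}\circ\varphi^{-1}$, induction gives, uniformly on $\mathbb R$,
$$Y_e'=\sum_{w\text{ ending with }e}K(w)\,Y'_{e_0(w)}\circ\varphi_w^{-1}+O_T(\eta^2).\tag{14}$$

**Lemma 5.** There is $C_*$, independent of $T$ and of the profiles, with the following property for $\eta\le\eta(T)$. BV-stability implies
$$\sum_{e\text{ crossing }T}\operatorname{TV}(Y_e)\le C_*e^{-\nu T}\sum_{e\text{ initial}}\operatorname{TV}(Y_e),\tag{15}$$
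and $C^1$-stability implies
$$\max_{e\text{ crossing }T}\|Y_e'\|_\infty\le C_*e^{-\nu T}\max_{e\text{ initial}}\|Y_e'\|_\infty.\tag{16}$$

*Proof.* Fix the profiles and let $\epsilon\downarrow0$. For family $i$, let $\xi\in[0,1]$ be the distance from its inflow end, divided by $L$. For each edge $e=(i,t)$ with nonzero profile, set
$$U_i=\epsilon Y_e(\theta)\quad\text{at position }\xi\text{ and time }t+\epsilon\theta+\xi\big(\tau_i+\epsilon Y_e(\theta)\big),\qquad|\theta|<3.$$
Set $U_i=0$ elsewhere. For small $\epsilon$, the pulses of one family occupy disjoint strips of width $O(\epsilon)$. By construction and (13), $U$ is a smooth solution on $[0,T]$ of
$$\partial_tU_i+\tilde\lambda_i(U_i)\partial_xU_i=0,\qquad\tilde\lambda_i(s)=\frac{L\operatorname{sgn}\lambda_i}{\tau_i+s},\qquad U^{\rm in}=KU^{\rm out}.$$
At fixed time,
$$\partial_\xi U_i=-Y_e'\,\frac{\tau_i+\epsilon Y_e}{1+\xi Y_e'}.\tag{17}$$
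Thus $U(0)$ has $C^1$ norm $O(\eta)$, and it has compact support in $(0,L)$.

For fixed $T$, compatible data that are small in $C^1$ have a unique classical solution on $[0,T]$, with $\|u\|_{C^1}\le C_T\|u_0\|_{C^1}$. See [LY, Ch. 4] and [CN, Theorem 1]; folding the interval at an interior point makes the boundary conditions local. Let $u$ be this solution of (1) with $u(0)=U(0)$. In the BV case, Theorem 1(a) identifies it with the decaying solution.

We claim that
$$\|u-U\|_{L^\infty([0,T]\times[0,L])}=O(\epsilon^2).\tag{18}$$
In proving this, constants may depend on $T$ and the profiles, but not on $\epsilon$.

Let $A=Df$ and $R=U_t+A(U)U_x$. Because $\gamma_i=1$, we have $\tilde\lambda_i'(0)=\partial_{u_i}\lambda_i(0)=\partial_{u_i}A_{ii}(0)$. Hence
$$R_i=\sum_{(j,k)\ne(i,i)}\partial_{u_j}A_{ik}(0)\,U_j\,\partial_xU_k+O(\epsilon^2).$$
Each term of the sum is $O(\epsilon)$ and is supported in strips of a family other than $i$. An $i$-characteristic of $u$ crosses these finitely many strips transversally, in total time $O(\epsilon)$. So the integral of $|R_i|$ along it is $O(\epsilon^2)$.

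Put $d=u-U$ and $\tilde d_i=\ell_i(u)d$, where $\ell_i(u)$ is a left eigenvector of $A(u)$ and $\ell_i(0)$ is the $i$-th coordinate form. From $d_t+A(u)d_x=-(A(u)-A(U))U_x-R$ we get
$$(\partial_t+\lambda_i(u)\partial_x)\tilde d_i=-R_i+O(|\tilde d|+\epsilon^2).$$
The boundary conditions give $|d^{\rm in}|\le C|d^{\rm out}|+C\epsilon^2$. The same holds for $\tilde d$, because $|\tilde d-d|\le C|u||d|$ and $u$ is small.

Let $m(t)=\sup_{[0,t]\times[0,L]}|\tilde d|$. Integrating along characteristics over a step $h$ shorter than all crossing times gives
$$m(t+h)\le C\big(m(t)+\epsilon^2+h\,m(t+h)\big).$$
Choose $Ch\le\frac12$ and iterate from $m(0)=0$. This proves (18).

Now evaluate $u(T)$ at the points corresponding to finitely many fixed values of $\theta$ in each pulse. Within a pulse, these points are at mutual distances of order $\epsilon$. By (17) and (18),
$$\liminf_{\epsilon\to0}\frac{\operatorname{TV}u(T)}\epsilon\ge\sum_{e\text{ crossing }T}\operatorname{TV}(Y_e),\qquad\liminf_{\epsilon\to0}\|u_x(T)\|_\infty\ge c\max_{e\text{ crossing }T}\|Y_e'\|_\infty .$$
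At time zero,
$$|u(0)|_{BV}=\epsilon\sum_{e\text{ initial}}\operatorname{TV}(Y_e)+O(\epsilon^2),\qquad\|u(0)\|_{C^1}\le C\max_{e\text{ initial}}\|Y_e'\|_\infty .$$
These last constants $c,C$ depend only on $L$ and the $\tau_i$. The stability estimate now gives (15) or (16). ∎

Take initial profiles $\eta y_e\chi$, with a fixed bump $\chi$, and let $\eta\to0$. By (14) and Lemma 5, every solution of the linear recursion
$$y_{i,t}=\sum_jK_{ij}\,y_{j,t-\tau_j}\tag{19}$$
with finitely many nonzero initial values **decays exponentially**.

## 5. Separation of paths

We may assume $\nu_*<\infty$, so that $\rho(|K|E_{\nu_*})=1$. Choose a strongly connected component $\mathcal C$ of the graph of $|K|$ whose diagonal block in $|K|E_{\nu_*}$ has spectral radius $1$. Call a path *admissible* if $K(w)\ne0$ and its first and last families lie in $\mathcal C$. All its families then lie in $\mathcal C$.

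Profiles of the form $Y_e(\theta)=b_e\theta$ near $0$ keep this form under (13), with
$$b_{i,t}=\sum_jK_{ij}\frac{b_{j,t-\tau_j}}{1+b_{j,t-\tau_j}},\qquad\varphi_w(\theta)=J_w\theta,\qquad J_w=\prod_{l<r}(1+b_{e_l}).\tag{20}$$
Each $J_w$ is a rational function of finitely many initial slopes, regular and equal to $1$ at the origin.

**Lemma 6.** If $w\ne w'$ are admissible paths with the same first edge and the same last edge, then $J_w\not\equiv J_{w'}$.

*Proof.* The linear part of $\log J_w-\log J_{w'}$ at the origin is
$$\mathcal L(y)=\sum_{e\in w}y_e-\sum_{e\in w'}y_e,$$
where $y$ solves (19).

**Case (iii).** As a linear form in the initial values, $\mathcal L$ has coefficients that are integer polynomials in the $K_{ij}$. Some edge lies on exactly one of the two paths. Write it as $(i,t+m\tau_i)$ with $(i,t)$ initial. When $K$ is specialized to diagonal matrices, the coefficient of $y_{i,t}$ becomes a polynomial in $K_{ii}$ in which $K_{ii}^m$ has coefficient $\pm1$. So it is a nonzero polynomial, and algebraic independence gives $\mathcal L\ne0$.

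**Case (ii).** Delete the longest common final segment of the two paths. The remaining paths $\bar w,\bar w'$ are nonempty. Their last edges end at the same time $\bar t$ and have different families. By symmetry, assume that the last family $i$ of $\bar w$ has $K_{ii}\ne0$.

Let $e_*=(i,\bar t-m\tau_i)$ be the initial edge of this form. Take $y=1$ on $e_*$ and $y=0$ on the other initial edges. By rational independence, a chain of edges whose total duration is a multiple of $\tau_i$ consists of $i$-edges only. Therefore $y=K_{ii}^a$ on $(i,\bar t-m\tau_i+a\tau_i)$ for all $a\ge0$, and decay gives $|K_{ii}|<1$.

If $y_e\ne0$ for an edge $e$ of $\bar w$ or $\bar w'$, there is a path from $e_*$ to $e$. Continuing it along $\bar w$ or $\bar w'$ gives a chain of duration $m\tau_i$. Thus $y$ vanishes on $\bar w'$, and on $\bar w$ it is supported on the final run of $i$-edges. So, for some $a\le m-1$,
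$$\mathcal L(y)=K_{ii}^a+\dots+K_{ii}^{m-1}\ne0.$$

**Case (i).** If $K_{12}K_{21}=0$, then $\mathcal C$ is a singleton. If $K_{11}=K_{22}=0$, admissible paths alternate between the two families. In both situations the first and last edges determine the path, and there is nothing to prove. Otherwise, if $\tau_1/\tau_2$ is irrational, case (ii) applies.

It remains to treat $K_{12}K_{21}\ne0$ with $\tau_1/\tau_2$ rational. Here we use the full nonlinear recursion. After relabelling and rescaling time, $\tau_1=p<\tau_2=q$ are coprime integers. Index edges by the integer part $m$ of their entry time.

Recursion (20) is the iteration of a rational map $\Psi$ on the states $(b_i(m+l))_{-\tau_i\le l<0}\in\mathbb R^{p+q}$. Its linearization at $0$ is (19), so $0$ is an attracting fixed point. Thus the functions $g_i(m)=\log(1+b_i(m))$ of the initial state are defined on a common neighbourhood of $0$, and tend to zero there as $m\to\infty$.

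Suppose that $J_w\equiv J_{w'}$.

*Step 1: an integer recurrence.* Let $D$ be the shift $m\mapsto m+1$, and put
$$R_i(D)=\sum_{(i,l)\in w}D^l-\sum_{(i,l)\in w'}D^l .$$
The common first edge cancels, so these are polynomials. Their coefficients lie in $\{0,\pm1\}$, and they are not both zero. Composing $J_w\equiv J_{w'}$ with $\Psi^m$ gives $R_1g_1+R_2g_2=0$ for all $m\ge0$. Telescoping along the two paths gives
$$R_1(D)(D^p-1)+R_2(D)(D^q-1)=0 .$$
Hence $R_1\ne0$, and the sequence
$$H=(D^q-1)g_1-(D^p-1)g_2$$
satisfies $R_1(D)H=0$. The leading coefficient of $R_1$ is $\pm1$. So all the functions $H(m)$ are integer combinations of finitely many of them.

*Step 2: $H(m)\equiv0$ for large $m$.* Each $H(m)$ is the logarithm of a rational function that is regular and equal to $1$ at $0$. By Step 1, near $0$ we can write
$$H(m)=\sum_{k=1}^sn_k(m)\log Q_k,\qquad n_k(m)\in\mathbb Z,$$
with a fixed finite set of distinct irreducible real polynomials $Q_k$, normalized by $Q_k(0)=1$.

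The functions $\log Q_k$ are linearly independent over $\mathbb R$. Indeed, differentiate a relation $\sum_kc_k\log Q_k=0$ and clear denominators. Then $Q_k$ divides $c_k\partial_jQ_k$ for every $j$, which forces $c_k=0$.

Since $H(m)\to0$ pointwise, each $n_k(m)$ tends to $0$. These are integers, so they vanish for large $m$.

*Step 3: a dimension count.* Taking linear parts in Step 2, every solution of (19) satisfies $(D^q-1)y_1=(D^p-1)y_2$ for large $m$. From now on, identify sequences that agree for large $m$.

Put $\psi(m)=-\sum_{k\ge0}y_1(m+kp)$. Then $\psi\to0$, and
$$y_1=(D^p-1)\psi,\qquad y_2=(D^q-1)\psi .$$
The second identity holds because the difference of its two sides is $p$-periodic and tends to zero. In particular, the linear map $y\mapsto\psi$ is injective.

* If $\det K\ne0$, recursion (19) is invertible. Its solutions form a space of dimension $d=p+q$. Its first equation gives
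$$(D^p-1)\psi=K_{11}(1-D^{-p})\psi+K_{12}(1-D^{-q})\psi .$$
* If $\det K=0$, the second row of $K$ is $\alpha$ times the first, with $\alpha\ne0$. The solutions $(y_1,\alpha y_1)$ with $y_1(m)=K_{11}y_1(m-p)+\alpha K_{12}y_1(m-q)$ form a space of dimension $d=q$. For these,
$$(D^q-1)\psi=\alpha(D^p-1)\psi .$$

In both cases, a nontrivial scalar recurrence of order at most $d$ has $d$ independent solutions tending to zero. It also has the solution $\psi\equiv1$. This gives $d+1$ independent solutions, a contradiction. ∎

## 6. Proof of Theorem 2

Fix $T$. Define a finite set $\mathcal P$ of admissible paths as follows.

* In the BV case, fix an initial edge $e_*$ with family in $\mathcal C$. Take all admissible paths from $e_*$ to edges crossing $T$.
* In the $C^1$ case, fix an edge $e^*$ crossing $T$ with family in $\mathcal C$. Take all admissible paths ending with $e^*$.

Put $\Sigma_T=\sum_{w\in\mathcal P}|K(w)|$.

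**Lower bound for $\Sigma_T$.** Let $\pi,\pi'$ be positive left and right Perron vectors of the $\mathcal C$-block of $|K|E_{\nu_*}$. In the BV case, iterate $\pi_j=\sum_i\pi_i|K_{ij}|e^{\nu_*\tau_j}$ forward from $e_*$, stopping each path when it crosses $T$. This gives
$$\pi_{i_0}=\sum_{w\in\mathcal P}\pi_{i_r}|K(w)|e^{\nu_*(t_r-t_0)}.$$
In the $C^1$ case, iterate the equation for $\pi'$ backward from $e^*$ to the initial edges. This gives
$$\pi'_{i_r}=\sum_{w\in\mathcal P}\pi'_{i_0}|K(w)|e^{\nu_*(t_r-t_0)}.$$
Since $|t_r-t_0-T|\le\max_i\tau_i$, in both cases
$$\Sigma_T\ge ce^{-\nu_*T},\tag{21}$$
with $c>0$ independent of $T$.

**A separating background.** Let $\eta>0$ be small. By Lemma 6, we can choose slopes $|b_e|\le\eta^2$ on the finitely many relevant initial edges so that $J_w\ne J_{w'}$ for all distinct $w,w'\in\mathcal P$ with the same first and last edges.

Fix $\chi\in C_c^\infty(-3,3)$ equal to $1$ on $[-2,2]$. We use initial profiles
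$$Y_e(\theta)=b_e\theta\chi(\theta)+\eta\,\zeta_e(\theta),\qquad\|\zeta_e'\|_\infty\le1,\quad\|\zeta_e\|_\infty\le h,$$
where $h$ will be chosen after $\eta$ and $b$. Below, the constants in $O(\cdot)$ depend on $T$, but not on $\eta$, $b$ or $h$.

If all $\zeta_e$ vanish, then $\varphi_w(\theta)=J_w\theta$ for $|\theta|\le3/2$. The map $Y\mapsto Y\circ(\mathrm{id}+Y)^{-1}$ is $2$-Lipschitz in the sup norm on $\{\|Y'\|_\infty\le\frac12\}$. So in general
$$\varphi_w(\theta)=J_w\theta+O(\eta h)\quad(|\theta|\le\tfrac32),\qquad\varphi_w'=1+O(\eta).\tag{22}$$
By (14),
$$Y_e'=\eta\sum_{w\text{ ending with }e}K(w)\,\zeta'_{e_0(w)}\circ\varphi_w^{-1}+O(\eta^2).\tag{23}$$

**The BV case.** Divide $[\frac12,1]$ into intervals $I$ of length $h$. Let $I^*$ be the interval of length $3h$ with the same centre as $I$. Say that $I_1$ and $I_2$ *conflict* if $J_wI_1^*\cap J_{w'}I_2^*\ne\emptyset$ for some distinct $w,w'\in\mathcal P$ with the same last edge.

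For small $h$, no interval conflicts with itself, because $J_w\ne J_{w'}$. All $J_w$ are close to $1$, so each interval conflicts with at most $C|\mathcal P|^2$ others. Greedy selection therefore gives at least $c_T/h$ intervals with no conflicts among them, where $c_T>0$ does not depend on $\eta,b,h$.

Fix a nonzero $\zeta_0\in C_c^\infty(0,1)$ with $|\zeta_0'|\le1$. Let $\zeta$ be the sum of the bumps $h\zeta_0((\theta-\inf I)/h)$ over the selected intervals. Then
$$c_T\operatorname{TV}(\zeta_0)\le\operatorname{TV}(\zeta)\le\tfrac12 .$$
Take $\zeta_{e_*}=\zeta$, and $\zeta_e=0$ on the other initial edges.

By (22), $\varphi_w(I)\subset J_wI^*$ for small $\eta$. So, for each edge crossing $T$ with family in $\mathcal C$, the terms of the sum in (23) have disjoint supports. Integrating over $(-3,3)$ gives
$$\sum_{e\text{ crossing }T}\operatorname{TV}(Y_e)\ge\eta\operatorname{TV}(\zeta)\,\Sigma_T-O(\eta^2),\qquad\sum_{e\text{ initial}}\operatorname{TV}(Y_e)\le\eta\operatorname{TV}(\zeta)+O(\eta^2).$$
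Insert these in (15), divide by $\eta\operatorname{TV}(\zeta)$, and let $\eta\to0$. We obtain $\Sigma_T\le C_*e^{-\nu T}$.

**The $C^1$ case.** For each initial edge $e$, the points $1/J_w$ with $w\in\mathcal P$ starting at $e$ are distinct. For small $h$, choose $\zeta_e$ with $\zeta_e'=\operatorname{sgn}K(w)$ within distance $h/2$ of each such point. Take $\zeta_e=0$ if there is no such path.

By (22), $\varphi_w^{-1}(1)=1/J_w+O(\eta h)$. So (23) gives $Y_{e^*}'(1)=\eta\Sigma_T+O(\eta^2)$. Letting $\eta\to0$ in (16), we again obtain $\Sigma_T\le C_*e^{-\nu T}$.

**Conclusion.** In both cases, (21) gives $ce^{-\nu_*T}\le C_*e^{-\nu T}$ for arbitrarily large $T$. Hence $\nu\le\nu_*$. ∎

## 7. A nonresonance hypothesis is needed

Let $g(s)=s+s^2/2$, and take
$$f(u)=(-g(u_1),g(u_2)),\qquad G(v)=a(v_1-v_2)(1,1).$$
Both fields are genuinely nonlinear, $\tau_1=\tau_2$, and $\rho(|K|)=2|a|$ is arbitrary. By iterating (10), small data have solutions on $[0,5L]$ with $|u(t)|_{BV}\le C|u_0|_{BV}$.

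The functions $u_1(t,L-x)$ and $u_2(t,x)$ solve the same scalar law, with speeds at least $\frac12$ and the same inflow. By finite speed of propagation, with $x$ as the evolution variable, their outflows agree for $t>2L$. The inflow then vanishes for $t>2L$, so $u=0$ for $t>4L$.

This system is BV-stable with every rate. So the assumption $\tau_1\ne\tau_2$ in (i) cannot be removed, and in general "almost every $K$" cannot be replaced by "every $K$".
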